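\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\tilde q}

\begin{document}
\title{Optimal strong convergence rates for explicit\\ space-time discrete approximations of\\ stochastic Korteweg--de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an explicit space-time discrete scheme for the periodic Korteweg--de Vries equation with additive noise converges in every $L^p(\Omega)$ with order $s$ in space and order $\min\{s/3,1\}$ in time, whenever the initial value and the noise have spatial mean zero and Sobolev regularity $s>0$. Neither smallness nor damping is assumed, and for $s\le 3$ both orders are best possible. The proof (i) represents the error by an Alekseev--Gr\"obner-type formula and (ii) controls the derivative process in this formula by exponential moment estimates which come from the complete integrability of the deterministic equation.
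\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with strong convergence rates for numerical approximations of the stochastic Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:KdV}
dq=\big(-q'''+3(q^2)'\big)\,dt+\Phi\,dW,\qquad q(0)=\xi,
\end{equation}
on the circle $\T=\R/2\pi\Z$. The drift in \eqref{eq:KdV} is not globally monotone. For such equations a rate cannot be taken for granted, even in finite dimensions (see, e.g., Hairer et al.\ \cite{HHJ} and Jentzen et al.\ \cite{JMY}), and positive results usually rest on exponential integrability (see, e.g., Hutzenthaler \& Jentzen \cite{HJ}). In particular, Hutzenthaler, Jentzen, Lindner \& Pu\v{s}nik \cite{HJLP} obtained strong rates for an explicit scheme for stochastic Burgers equations. They express the error through the Alekseev--Gr\"obner formula and bound the derivative process in that formula by exponential moments. Their bound uses the viscosity to make the constant in the exponent arbitrarily small. Equation \eqref{eq:KdV} has the same nonlinearity and no viscosity.

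Well-posedness of \eqref{eq:KdV} at low regularity is due to Bourgain \cite{Bourgain} for $\Phi=0$ and to de Bouard et al.\ \cite{BDT} for $\Phi\ne0$. For the deterministic equation, Hofmanov\'a \& Schratz \cite{HS} introduced an explicit integrator which integrates the oscillations of the nonlinearity exactly, Rousset \& Schratz \cite{RS} proved order $s/3$ in time for filtered schemes and $H^s$ data with $0<s\le3$, and Li \& Wu \cite{LW} reached higher orders below $H^1$. The numerical analysis of stochastic KdV equations goes back to Debussche \& Printems \cite{DP1,DP2}, who proved convergence of a semi-discrete scheme. Strong error bounds are recent. For noise of small amplitude $\epsilon$ and step size $h$, Cui et al.\ \cite{CDDS} obtain errors of size $O(h+\epsilon^2)$ under $H^1$ regularity and $O(h^2+\epsilon^2)$ under $H^2$ regularity. These bounds do not tend to zero for a fixed noise. Li et al.\ \cite[Theorem~4.4]{LLZW} prove strong order one for a splitting in time of the damped equation, with initial value and noise in $H^6$. Li, Niu \& Li \cite{LNL} study the strong rate of the implicit midpoint method. We have not compared their hypotheses with ours in detail, and we claim no priority for temporal rates under smooth noise.

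We are not aware of any earlier strong convergence rate for \eqref{eq:KdV} at low regularity, nor of one for an explicit space-time discrete scheme. The next theorem provides such rates for every positive regularity, every size of the noise, and every time horizon, together with a lower bound.

\begin{theorem}\label{thm:intro}
Let $s,T,R\in(0,\infty)$ and $p\in[1,\infty)$. For $r\in\R$ let $H^r$ be the space of real distributions on $\T$ with mean zero and $\|f\|_r^2=\sum_{k\ne0}|k|^{2r}|\hat f(k)|^2<\infty$, and let $\|\cdot\|=\|\cdot\|_0$. Let $S(t)=e^{-t\partial^3}$, let $P_N$ be the projection onto the frequencies $0<|k|\le N$, let $\Pi_N(f)=Nf/\max\{N,\|f\|\}$, let $W$ be a cylindrical Wiener process on $H^0$, and let
\[
\mathcal K=\big\{(\xi,\Phi)\in H^s\times\HS(H^0,H^s)\colon \|\xi\|_s+\|\Phi\|_{\HS(H^0,H^s)}\le R\big\}.
\]
For $(\xi,\Phi)\in\mathcal K$ and $L,M,N\in\N$ let $q^L$ be the spatially smooth solution of \eqref{eq:KdV} with data $(P_L\xi,P_L\Phi)$, let $h=T/M$, and let $u_0,\dots,u_M$ satisfy $u_0=P_N\xi$ and
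\begin{equation}\label{eq:scheme}
\begin{split}
u_{n+1}=\Pi_N\Big(&S(h)\big[u_n+P_N\Phi(W_{(n+1)h}-W_{nh})\big]\\
&+P_N\big[(S(h)\partial^{-1}u_n)^2-S(h)\big((\partial^{-1}u_n)^2\big)\big]\Big).
\end{split}
\end{equation}
Then there exist $c,C\in(0,\infty)$, depending only on $s,T,R,p$, such that
\begin{enumerate}[(i)]
\item\label{it:ex} for every $(\xi,\Phi)\in\mathcal K$ the processes $q^L$ converge in $L^p(\Omega;C([0,T],H^0))$, as $L\to\infty$, to a mild solution $q$ of \eqref{eq:KdV},
\item\label{it:up} for all $(\xi,\Phi)\in\mathcal K$ and all $M,N\in\N$ with $M\ge N^3$,
\begin{equation}\label{eq:main}
\Big(\E\Big[\max_{0\le n\le M}\|q(nh)-u_n\|^p\Big]\Big)^{1/p}\le C\big(N^{-s}+M^{-1}\big),
\end{equation}
\item\label{it:low} and for all $M,N\in\N$ and $r_1,\dots,r_M\in[0,T]$ there is $(\xi,\Phi)\in\mathcal K$ such that every $\sigma(W_{r_1},\dots,W_{r_M})$-measurable $Y\colon\Omega\to P_N(H^0)$ satisfies
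\[
\E\big[\|q(T)-Y\|\big]\ge c\big(N^{-s}+M^{-s/3}\big).
\]
\end{enumerate}
\end{theorem}

Items \eqref{it:ex} and \eqref{it:up} are Corollary~\ref{cor:main}, which follows from Theorem~\ref{thm:main}, and item \eqref{it:low} is Proposition~\ref{prop:lower}. Item \eqref{it:ex} only serves to specify the solution, whose existence is known (cf.\ \cite{BDT}). The scheme \eqref{eq:scheme} is the integrator of \cite{HS} with a frequency cut-off as in \cite{RS}, a noise increment, and a truncation. Given the noise increment, one step costs $O(N\log N)$ operations.

We next describe the proof, which follows the strategy of \cite{HJLP}. Suppose that $\|q\|$ has size $\mu^{3/2}$, an event whose probability is of order $e^{-c\mu^3}$. The solution could then contain a soliton of width $\mu^{-1}$, which evolves on the time scale $\mu^{-3}$. An iteration of the local theory therefore suggests the bound $e^{CT\mu^3}$ for the derivative process, and this bound does not yield moments for large noise or large $T$. We gain a power of $\mu$ in two steps.

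First, the noise is very unlikely to create such a narrow structure. To show this we apply It\^o's formula to the heat trace of the Lax operator $-\partial^2+q$ and to a family of conserved quantities given by the Gardner transform. A coercivity inequality (Lemma~\ref{lem:coercive}) combines the two estimates and shows that all but a small fraction of $\|q\|$ sits at frequencies far below $\mu$ (Proposition~\ref{prop:tail}). Second, the low frequencies act on a perturbation as a transport, which almost preserves its norm, and the high frequencies are small enough for a bilinear estimate. This gives the bound $\exp(C\mu^{3-\eps})$ for the derivative process (Proposition~\ref{prop:derivative}), which has moments of all orders. Unlike \cite{HJLP}, we need exponential moments only for the exact solution. The scheme, which is not integrable, is controlled by an induction over the time steps.

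Several tools are borrowed. The transforms in Section~\ref{sec:exp} are those of Miura et al.\ \cite{MGK}, and conserved quantities with a spectral parameter were used to control fractional Sobolev norms by Killip et al.\ \cite{KVZ} and Koch \& Tataru \cite{KT}. The bilinear estimate is Bourgain's resonance argument \cite{Bourgain}, in a form close to Molinet \& Vento \cite{MV}, combined with the duality for functions of bounded $2$-variation in Hadac et al.\ \cite{HHK}. Endpoint Besov regularity in time was used for the noise in \cite{BDT}. The iteration of an almost conserved norm is in the spirit of Colliander et al.\ \cite{CKSTT}.

Concerning optimality, take $s\le3$ and $M=N^3$. Then the bounds in items \eqref{it:up} and \eqref{it:low} agree up to a constant. In the worst case over $\mathcal K$, no method based on $N$ frequencies and $M$ fixed evaluations of $W$ does better, so the condition $M\ge N^3$ costs nothing. For $s>3$ we do not prove that the temporal order one is optimal. We also do not treat multiplicative noise or noise with nonzero spatial mean.

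Section~\ref{sec:exp} contains the exponential moment estimates. In Section~\ref{sec:local} we turn them into bounds for the solution in a space adapted to the dispersion. Section~\ref{sec:AG} gives the error representation and estimates its two ingredients, the residual and the derivative process. Section~\ref{sec:rates} proves Theorem~\ref{thm:intro}.

\subsection{General setting}

\begin{setting}\label{set:notation}
Adopt the notation of Theorem~\ref{thm:intro}. Let $\int f$ denote the integral over $\T$ with respect to the normalized Lebesgue measure, and write $\|f\|^2=\int f^2$ also when $f$ has nonzero mean. Let $\langle\cdot,\cdot\rangle_r$ be the scalar product of $H^r$, let $\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_0$, let $(\mathcal F_t)$ be the normal filtration of $W$, and let
\[
\theta=\min\{s,\tfrac14\},\qquad \sigma=\theta/8,\qquad \eps=\sigma^2/8 .
\]
The constants $c,C,C_i>0$ and the constants implicit in $\lesssim$ depend only on $s,T,R$ and, in moment estimates, on the order of the moment.
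\end{setting}

\begin{setting}\label{set:smooth}
Assume Setting~\ref{set:notation}, let $(\xi,\Phi)\in\mathcal K$ satisfy $(\xi,\Phi)=(P_L\xi,P_L\Phi)$ for some $L\in\N$, let $q$ solve \eqref{eq:KdV}, and let $\tq(t)=S(-t)q(t)$. Let $M\in\N$, $h=T/M$, $t_n=nh$, let $\lfloor t\rfloor$ be the largest $t_n\le t$, and let $\underline f(t)=f(\lfloor t\rfloor)$. Let $B_t(f,g)=3S(-t)\partial\big(S(t)f\cdot S(t)g\big)$, and for $I=[t_-,t_+]\subseteq[0,T]$ and $t\in I$ let
\[
\D_I(f,g)(t)=\int_{t_-}^tB_{t'}(f(t'),g(t'))\,dt',\qquad Z_I(t)=\int_{t_-}^tS(-t')\Phi\,dW_{t'} .
\]
The interval is omitted from the notation when $I=[0,T]$.
\end{setting}

In Setting~\ref{set:smooth} the equation reads
\begin{equation}\label{eq:mild}
\tq=\tq(t_-)+\D_I(\tq,\tq)+Z_I\quad\text{on }I .
\end{equation}
No constant below depends on $L$ or $M$. Besides standard stochastic calculus and the Feynman--Kac formula, we use three known results.
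\begin{enumerate}[(F1)]
\item In Setting~\ref{set:smooth} there is a unique adapted solution whose paths lie in $C([0,T],H^r)$ for every $r$ (see, e.g., \cite{BDT} and Glatt-Holtz et al.\ \cite{GMR}).
\item For smooth initial values the deterministic KdV equation has a smooth solution, along which $\|q\|$ and the periodic eigenvalues of $-\partial^2+q$ are constant (Lax \cite{Lax}).
\item If $G$ is a centered Gaussian random variable in a separable Banach space and $\mathcal N$ is a countable supremum of continuous seminorms with $\E[\mathcal N(G)]\le1$, then $\P(\mathcal N(G)>x)\le Ce^{-cx^2}$ for $x>0$, with universal constants (Fernique's theorem; see Ledoux \& Talagrand \cite[Section~3.1]{LT}).
\end{enumerate}

\section{Exponential moment estimates based on conservation laws}\label{sec:exp}

\subsection{The ground state energy of the Lax operator}

In this subsection we study, for smooth $f$ with mean zero, the quantities
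\[
\lambda(f)=\sup\Big\{-\int(\psi'^2+f\psi^2)\colon \psi\in C^\infty(\T),\ \|\psi\|=1\Big\},\qquad
\Theta(f)=\log\operatorname{tr}e^{\partial^2-f}.
\]
The function $\lambda$ is convex, and the choice $\psi=1$ shows that $\lambda\ge0$. Lemma~\ref{lem:coercive} shows that a bound for $\lambda$ makes the KdV Hamiltonian coercive. The function $\Theta$ is a smooth substitute for $\lambda$, whose derivatives are bounded in Lemma~\ref{lem:Theta}.

\begin{lemma}\label{lem:lambda}
Assume Setting~\ref{set:notation} and let $\mu\ge1$. Then
\begin{enumerate}[(i)]
\item $\lambda(f)\lesssim\mu^2$ whenever $r\in\{0,\theta\}$ and $\|f\|_r\le4\mu^{3/2+r}$, and
\item $|\lambda(f)-\lambda(g)|\lesssim\mu^{1/2}\|f-g\|$ whenever $\|f\|,\|g\|\le2\mu^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
Let $\|\psi\|=1$ and $K=1+\|\psi'\|$. The Fourier coefficients of $\psi^2$ are bounded by $1$, and $\|\psi^2\|^2\le\|\psi\|_{L^\infty}^2\lesssim K$. Splitting at $|k|=K$ gives $\sum_{k\neq0}|k|^{-2r}|\widehat{\psi^2}(k)|^2\lesssim K^{1-2r}$. Hence
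\[
-\int(\psi'^2+f\psi^2)\le C\mu^{3/2+r}K^{1/2-r}-(K-1)^2\lesssim\mu^2
\]
by Young's inequality. This is (i). A convex function with values in $[0,C\mu^2]$ on the ball of radius $4\mu^{3/2}$ is $C\mu^{1/2}$-Lipschitz on the ball of half that radius, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:coercive}
Every smooth $f\colon\T\to\R$ with mean zero satisfies
\[
-\int f^3\le\tfrac17\|f'\|^2+3\lambda(f)\|f\|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coercive}]
Write $\lambda=\lambda(f)$, let $\psi>0$ be the ground state of $-\partial^2+f$, and let $v=\psi'/\psi$. Then $v'+v^2=f+\lambda$ and $\int v^2=\lambda$. Integration by parts gives
\[
\|f'\|^2=\int\big(v''^2-2v'^3+4v^2v'^2\big),\qquad \int(f+\lambda)^3=\int\big(v'^3+3v^2v'^2+v^6\big).
\]
The Cauchy--Schwarz inequality shows that $f'^2=(v''+2vv')^2\le\frac75(v''^2+10v^2v'^2)$, and Jensen's inequality shows that $\int v^6\ge\lambda^3$. Therefore
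\[
\|f'\|^2+2\int(f+\lambda)^3=\int\big(v''^2+10v^2v'^2+2v^6\big)\ge\tfrac57\|f'\|^2+2\lambda^3 .
\]
It remains to insert $\int(f+\lambda)^3=\int f^3+3\lambda\|f\|^2+\lambda^3$.
\end{proof}

\begin{lemma}\label{lem:Theta}
Assume Setting~\ref{set:notation}. Then $\Theta$ is a smooth function on $H^1$ which is conserved by the KdV flow, and $\lambda(g)\le\Theta(g)\le C+\frac12\lambda(2g)$. Moreover, for $\mu\ge1$ and smooth $f,g\in H^0$ with $\|g\|\le\mu^{3/2}$ and $\|f\|_\theta=1$,
\[
|D\Theta(g)f|^2+|D^2\Theta(g)(f,f)|\lesssim\mu^{1-2\theta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Theta}]
Conservation is (F2). The lower bound holds because $-\lambda(g)$ is an eigenvalue of $-\partial^2+g$. The upper bound follows from $-\partial^2+g\ge-\frac12\partial^2-\frac12\lambda(2g)$ and the min-max principle.

By the Feynman--Kac formula there is a finite measure $\nu$ on the continuous loops in $\T$ such that $e^{\Theta(g)}=\int\exp(-\int_0^1g(\omega_t)\,dt)\,\nu(d\omega)$. Thus $\Theta$ is smooth on $C(\T)$, with derivatives bounded on bounded sets. Let $\E_g$ denote expectation under the probability measure whose $\nu$-density is proportional to this integrand, and let $Y=\int_0^1f(\omega_t)\,dt$. Then $D\Theta(g)f=-\E_g[Y]$, and $D^2\Theta(g)(f,f)$ is the variance of $Y$. For $a=\mu^{3/2+\theta}$, the inequality $\Theta(g)\ge0$, convexity, and Lemma~\ref{lem:lambda} give
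\[
\log\E_g\big[e^{\mp aY}\big]=\Theta(g\pm af)-\Theta(g)\le C+\tfrac14\lambda(4g)+\tfrac14\lambda(\pm4af)\le C\mu^2 .
\]
So $a|Y|$ exceeds $C\mu^2+x$ with probability at most $2e^{-x}$. Hence $\E_g[Y^2]\lesssim\mu^4a^{-2}=\mu^{1-2\theta}$.
\end{proof}

\subsection{Conserved quantities from the Gardner transform}

The KdV Hamiltonian may be infinite for data in $H^s$. In Lemma~\ref{lem:beta} we replace it by conserved quantities $\beta_\kappa$ which are defined on balls in $H^0$. Lemma~\ref{lem:frequency} shows that $\lambda$ and $\beta_\kappa$ together control the high frequencies.

\begin{lemma}\label{lem:beta}
Assume Setting~\ref{set:notation}. There is $C_0\ge1$ such that the following holds for $\mu\ge1$ and $\kappa\ge C_0\mu$. For every $g\in H^0$ with $\|g\|<2\mu^{3/2}$ the equation $w'+2\kappa w+w^2=g$ has a unique solution on $\T$ with $\|w\|_{L^\infty}\le\kappa/2$, and $\|w\|\le\|g\|/\kappa$. The function
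\begin{equation}\label{eq:beta}
\beta_\kappa(g)=\|g\|^2-4\kappa^2\|w\|^2=\int\big(w'^2+4\kappa w^3+w^4\big)
\end{equation}
is smooth on this ball and is conserved along smooth KdV solutions. For $\|f\|_\theta=1$ it satisfies
\[
|D\beta_\kappa(g)f|\lesssim\kappa^{-\theta}\|g\|,\qquad |D^2\beta_\kappa(g)(f,f)|\lesssim\kappa^{-\theta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
The operator $\mathcal R=(\partial+2\kappa)^{-1}$ is given by $\mathcal Rf(x)=\int_0^\infty e^{-2\kappa y}f(x-y)\,dy$. Its norm on $L^2$ and on $L^\infty$ is at most $1/(2\kappa)$, and $\partial\mathcal R$ is a contraction on $L^2$. For $r\in\{0,\theta\}$ the Fourier representation gives
\[
\|\mathcal Rf\|_{L^\infty}\lesssim\kappa^{-1/2-r}\|f\|_r,\qquad \|\partial\mathcal Rf\|\lesssim\kappa^{-r}\|f\|_r .
\]
Choose $C_0$ so that $\|\mathcal Rg\|_{L^\infty}\le\kappa/4$. Then $w\mapsto\mathcal R(g-w^2)$ maps the ball of radius $\kappa/2$ in $C(\T)$ into its interior, with Lipschitz constant $1/2$. The fixed point depends smoothly on $g$ and satisfies $\|w\|\le\|g\|/\kappa\lesssim\kappa^{1/2}$ and $\|w'\|\le2\|g\|\lesssim\kappa^{3/2}$. Squaring the equation for $w$ and integrating proves the second identity in \eqref{eq:beta}.

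If $g$ is a smooth solution of the KdV equation, then $w$ is smooth and
\[
0=\partial_tg+g'''-6gg'=(\partial+2\kappa+2w)\big(\partial_tw+w'''-6(w^2+2\kappa w)w'\big).
\]
The operator $\partial+2\kappa+2w$ is injective, since $2\kappa+2w>0$. So the last bracket vanishes. Testing it with $w$ shows that $\|w\|$ is constant, and hence so is $\beta_\kappa(g)$.

The first two derivatives $z$ and $\zeta$ of $w$ in the direction $f$ solve $z=\mathcal R(f-2wz)$ and $\zeta=-2\mathcal R(z^2+w\zeta)$. The bounds for $\mathcal R$ give, in this order,
\[
\|z\|\lesssim\kappa^{-1},\quad \|z\|_{L^\infty}\lesssim\kappa^{-1/2-\theta},\quad \|z'\|\lesssim\kappa^{-\theta},\quad \kappa\|\zeta\|+\|\zeta'\|\lesssim\|z^2\|\lesssim\kappa^{-3/2-\theta}.
\]
Differentiating the last expression in \eqref{eq:beta} and using $|w|\le\kappa/2$, we conclude that
\begin{align*}
|D\beta_\kappa(g)f|&\lesssim\|w'\|\|z'\|+\kappa\|w\|^2\|z\|_{L^\infty}\lesssim\kappa^{-\theta}\|g\|,\\
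|D^2\beta_\kappa(g)(f,f)|&\lesssim\|z'\|^2+\kappa\|w\|\|z^2\|+\|w'\|\|\zeta'\|+\kappa^2\|w\|\|\zeta\|\lesssim\kappa^{-\theta}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:frequency}
Assume Setting~\ref{set:notation}, let $\mu^\sigma\ge C_0$, and let $g\in H^0$ be smooth. Assume that $\|g\|\le\mu^{3/2}$, that $\lambda(g)\lesssim\mu^{2-\theta}$, and that $\beta_\kappa(g)\lesssim\mu^3\kappa^{-\theta/2}$ for all powers of two $\kappa\ge C_0\mu$. Then
\[
\|g\|_\sigma\lesssim\mu^{3/2+\sigma-\sigma^2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frequency}]
Fix such a $\kappa$, let $w$ be as in Lemma~\ref{lem:beta}, and put
\[
m=\mu/\kappa,\qquad y=\|w'\|,\qquad \bar w=\int w,\qquad f=2\kappa(w-\bar w).
\]
Then $\|w\|\le\mu^{1/2}m$, $\|f\|\le2\mu^{3/2}$, and $\|f'\|=2\kappa y$. Since $g$ has mean zero, $2\kappa\bar w=-\|w\|^2$, so that $g-f=w'+w^2-\int w^2$. Agmon's inequality gives
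\[
\big\|w^2-\textstyle\int w^2\big\|\le\|w^2-\bar w^2\|\le2\|w-\bar w\|_{L^\infty}\|w\|\lesssim y^{1/2}\|w\|^{3/2}\le y+\|w\|^3 .
\]
With Lemma~\ref{lem:lambda} we obtain
\begin{equation}\label{eq:gf}
\|g-f\|\lesssim y+\mu^{3/2}m^3,\qquad \lambda(f)\lesssim\mu^{2-\theta}+\mu^{1/2}y+\mu^2m^3 .
\end{equation}
Next, $|\int w^3-\int(w-\bar w)^3|\le3|\bar w|\|w\|^2$. Thus \eqref{eq:beta} and Lemma~\ref{lem:coercive} yield
\[
y^2\le\beta_\kappa(g)-\frac1{2\kappa^2}\int f^3+6\|w\|^4\le\beta_\kappa(g)+\tfrac27y^2+6\lambda(f)\|w\|^2+6\|w\|^4 .
\]
We absorb $\frac27y^2$ and insert \eqref{eq:gf}. This gives $y^2\lesssim\mu^3(\kappa^{-\theta/2}+m^2\mu^{-\theta}+m^4)+\mu^{3/2}m^2y$, and therefore
\[
y\lesssim\mu^{3/2}\big(\kappa^{-2\sigma}+m\mu^{-4\sigma}+m^2\big).
\]
For $1\le K\le\kappa$ it follows that
\[
\|(1-P_K)g\|\le\|g-f\|+K^{-1}\|f'\|\lesssim\mu^{3/2}K^{-1}\big(\kappa^{1-2\sigma}+\mu^{1-4\sigma}+\mu^2\kappa^{-1}\big).
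\]
Let $K_0=\mu^{1-\sigma}$ and $K\ge K_0$, and take for $\kappa$ the least power of two which is at least $\max\{K,\mu^{1+\sigma}\}$. Since $(1+\sigma)(1-2\sigma)\le1-\sigma$, we get
\[
\|(1-P_K)g\|\lesssim\mu^{3/2}\big(K^{-2\sigma}+K_0/K\big)\lesssim\mu^{3/2}(K_0/K)^{2\sigma}.
\]
Summing over $K=2^jK_0$, $j\ge0$, and adding $\|P_{K_0}g\|_\sigma\le K_0^\sigma\mu^{3/2}$ gives $\|g\|_\sigma\lesssim K_0^\sigma\mu^{3/2}$.
\end{proof}

\subsection{Tail bounds for the solution}

We now apply It\^o's formula to the conserved quantities. A soliton of width $\mu^{-1}$ has $H^\sigma$ norm of order $\mu^{3/2+\sigma}$. The factor $\mu^{-\sigma^2}$ in the next result is the gain on which the rest of the article relies.

\begin{proposition}\label{prop:tail}
Assume Setting~\ref{set:smooth}. There are $c,C_1$ such that for every $\mu\ge1$, with probability at least $1-C_1e^{-c\mu^3}$,
\begin{equation}\label{eq:tail}
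\sup_{t\le T}\|q(t)\|\le\mu^{3/2}\qquad\text{and}\qquad\sup_{t\le T}\|q(t)\|_\sigma\le C_1\mu^{3/2+\sigma-\sigma^2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We may assume that $\mu$ is large. Stop $q$ when $\|q\|$ reaches $\mu^{3/2}$. Let $\Psi$ be one of the functions $\|\cdot\|^2$, $\Theta$, $\beta_\kappa$, where $\kappa\ge C_0\mu$ is a power of two. As $\Psi$ is conserved, $D\Psi(g)(-g'''+6gg')=0$ for smooth $g$. With an orthonormal basis $(e_i)$ of $H^0$, It\^o's formula in $H^1$ therefore gives, up to the stopping time,
\[
\Psi(q(t))=\Psi(\xi)+\frac12\int_0^t\sum_iD^2\Psi(q)(\Phi e_i,\Phi e_i)\,dt'+\int_0^tD\Psi(q)\Phi\,dW .
\]
We have $\sum_i\|\Phi e_i\|_\theta^2\le R^2$, and integrating $D\beta_\kappa$ from $0$ to $\xi$ shows that $|\beta_\kappa(\xi)|\lesssim\kappa^{-\theta}$. Lemmas~\ref{lem:Theta} and~\ref{lem:beta} thus give the bounds in the two middle columns of the following table, up to constant factors.
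\[
\begin{array}{c|c|c|c}
\Psi&\text{first two terms}&\text{quadratic variation}&\text{threshold}\\\hline
\|\cdot\|^2&1&\mu^3&\mu^3/2\\
\Theta&\mu^{1-2\theta}&\mu^{1-2\theta}&\mu^{2-\theta}\\
\beta_\kappa&\kappa^{-\theta}&\mu^3\kappa^{-2\theta}&\mu^3\kappa^{-\theta/2}
\end{array}
\]
A continuous martingale which starts at zero and has quadratic variation at most $V$ exceeds $x$ with probability at most $e^{-x^2/(2V)}$. So the probability that one of the martingales exceeds its threshold is at most $2e^{-c\mu^3}+\sum_\kappa e^{-c\mu^3\kappa^\theta}\lesssim e^{-c\mu^3}$. Outside this event the first row shows that $q$ is not stopped on $[0,T]$. The other two rows and $\lambda\le\Theta$ then show that Lemma~\ref{lem:frequency} applies to $q(t)$ for every $t\le T$.
\end{proof}

\section{Moment bounds in a space adapted to the dispersion}\label{sec:local}

\subsection{Bilinear estimates and estimates for stochastic integrals}

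In this subsection we introduce a norm which recovers the derivative in the nonlinearity (Corollary~\ref{cor:bilinear}), is finite for stochastic integrals (Lemma~\ref{lem:martingale}), and does not increase under sampling (Lemma~\ref{lem:elementary}).

A \emph{path} is a function on an interval $I=[t_-,t_+]\subseteq[0,T]$ which is bounded and piecewise continuous in every $H^r$. Let $\operatorname{osc}(f;J)=\sup_{t,t'\in J}\|f(t)-f(t')\|$, with the value $0$ for $J=\emptyset$. For $K\in\{1,2,4,\dots\}$ let $\Delta_K$ be the projection onto the frequencies $K\le|k|<2K$. We define
\begin{gather*}
|f|_I^2=\sup_{t\in I}\|f(t)\|^2+\sup_{\ell\in\{2^jh\colon j\in\Z\}}\ \sum_{n\in\Z}\operatorname{osc}\big(f;I\cap[n\ell,(n+1)\ell]\big)^2,\\
\|f\|_{\X^r(I)}^2=\sum_KK^{2r}|\Delta_Kf|_I^2 .
\end{gather*}
The sets $I\cap[n\ell,(n+1)\ell]$ are called $\ell$-cells. These norms increase with $I$ and are subadditive when $I$ is divided into closed subintervals. For $r\in[0,s]$, orthogonality and Minkowski's inequality give
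\begin{equation}\label{eq:L1}
\sup_I\|f\|_r\lesssim\|f\|_{\X^r(I)},\qquad |f|_I\le\|f\|_{\X^0(I)},\qquad \Big\|\int_{t_-}^{\cdot}f\,dt\Big\|_{\X^r(I)}\lesssim\int_I\|f\|_r\,dt .
\end{equation}

\begin{lemma}\label{lem:elementary}
Assume Setting~\ref{set:smooth} and let $f$ be a path on $I$, extended by zero to $\R$. Then
\begin{enumerate}[(i)]
\item $\int_\R\|f(t+a)-f(t)\|^2dt\lesssim|a|\,|f|_I^2$ for all $a\in\R$, and
\item if $t_-\in h\Z$, then $|\underline f|_I\le|f|_I$ and $\int_I\|f-\underline f\|^2dt\le h|f|_I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:elementary}]
For (i) let $a\neq0$ and choose $\ell\in[|a|,2|a|)$. If $t,t+a\in I$, the increment is at most the sum of the oscillations over the $\ell$-cell containing $t$ and its two neighbors. The set of $t$ for which exactly one of $t,t+a$ lies in $I$ has measure at most $2|a|$.

For (ii), if $\ell\ge h$, then the values of $\underline f$ on an $\ell$-cell are values of $f$ on that cell. If $\ell<h$, then the sum of the squared oscillations of $\underline f$ equals the sum of $\|f(t_{n+1})-f(t_n)\|^2$ over $[t_n,t_{n+1}]\subseteq I$. Finally, $\|f-\underline f\|$ is bounded on $I\cap[t_n,t_{n+1})$ by the oscillation of $f$ over the corresponding $h$-cell.
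\end{proof}

\begin{lemma}\label{lem:dyadic}
Assume Setting~\ref{set:smooth}, let $f_i=\Delta_{K_i}f_i$, $i=1,2,3$, be paths on $I$, and let $K_{\min}\le K_{\mathrm{med}}\le K_{\max}$ be the numbers $K_1,K_2,K_3$ in increasing order. Then $\Delta_{K_3}B_t(f_1,f_2)=0$ unless $K_{\max}\le4K_{\mathrm{med}}$, and
\begin{align}
\|\Delta_{K_3}B_t(f_1(t),f_2(t))\|&\lesssim K_{\max}K_{\min}^{1/2}\|f_1(t)\|\|f_2(t)\|,\label{eq:fixed}\\
\Big|\int_I\langle B_t(f_1,f_2),f_3\rangle\,dt\Big|&\lesssim|I|^{1/2}|f_1|_I|f_2|_I|f_3|_I,\label{eq:tri}\\
|\Delta_{K_3}\D_I(f_1,f_2)|_I&\lesssim|I|^{1/2}|f_1|_I|f_2|_I .\label{eq:bi}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
If $k_1+k_2+k_3=0$, then $k_1^3+k_2^3+k_3^3=3k_1k_2k_3$. Hence
\begin{equation}\label{eq:Fourier}
\langle B_t(f_1,f_2),f_3\rangle=-3i\sum_{k_1+k_2+k_3=0}k_3\,e^{3ik_1k_2k_3t}\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3).
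\end{equation}
This gives the first claim. It also gives \eqref{eq:fixed}, by estimating the factor of lowest frequency in $\ell^1$.

All phases in \eqref{eq:Fourier} satisfy $3|k_1k_2k_3|\ge6\omega$, where $\omega=K_{\max}^2K_{\min}/4$. Fix a real Schwartz function $\varphi$ with integral one whose Fourier transform is supported in $[-1,1]$. Extend $f_i$ by zero and let $g_i$ be its convolution in time with $\omega\varphi(\omega\,\cdot)$. A product of three Fourier coefficients of $g_1,g_2,g_3$ has temporal frequencies in $[-3\omega,3\omega]$. Therefore $\int_\R\langle B_t(g_1,g_2),g_3\rangle\,dt=0$. By Lemma~\ref{lem:elementary},
\[
\|f_i-g_i\|_{L^2(\R;H^0)}\lesssim\omega^{-1/2}|f_i|_I .
\]
Both $f_i$ and $g_i$ are bounded by $C|f_i|_I$ in $L^\infty(\R;H^0)$ and by $C|I|^{1/2}|f_i|_I$ in $L^2(\R;H^0)$. We replace the $f_i$ by the $g_i$ one at a time and apply \eqref{eq:fixed} and H\"older's inequality with exponents $2,2,\infty$. Since $K_{\max}K_{\min}^{1/2}\omega^{-1/2}=2$, this proves \eqref{eq:tri}.

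For \eqref{eq:bi} let $J_1,\dots,J_m\subseteq I$ be disjoint half-open intervals, let $a_j=\int_{J_j}\Delta_{K_3}B_t(f_1,f_2)\,dt$, and take $f_3=\sum_j1_{J_j}a_j$. On a cell where $f_3$ is not constant, its oscillation is at most $2\|a_j\|$ for some $j$ such that $J_j$ has an endpoint in this cell. Each endpoint lies in at most two $\ell$-cells. Hence $|f_3|_I^2\lesssim\sum_j\|a_j\|^2$. The integral in \eqref{eq:tri} equals $\sum_j\|a_j\|^2$, so
\[
\Big(\sum_j\|a_j\|^2\Big)^{1/2}\lesssim|I|^{1/2}|f_1|_I|f_2|_I .
\]
As the intervals were arbitrary, this bounds both terms in the definition of $|\cdot|_I$.
\end{proof}

\begin{corollary}\label{cor:bilinear}
Assume Setting~\ref{set:smooth}, let $f,g,v$ be paths on $I$, and take all norms over $I$. Let $\mathcal N_0=\|f\|_{\X^\eps}\|g\|_{\X^0}$, and for $r>0$ let $\mathcal N_r=\|f\|_{\X^\eps}\|g\|_{\X^r}+\|f\|_{\X^r}\|g\|_{\X^\eps}$. Then for $r\in\{0,\eps,\sigma,s\}$,
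\[
\|\D_I(f,g)\|_{\X^r}\lesssim|I|^{1/2}\mathcal N_r,\qquad \Big|\int_I\langle B_t(f,g),v\rangle_r\,dt\Big|\lesssim|I|^{1/2}\mathcal N_r\|v\|_{\X^r}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:bilinear}]
Let $a_K=|\Delta_Kf|_I$ and $b_K=|\Delta_Kg|_I$, and let $c_{K_3}$ be the sum of $a_{K_1}b_{K_2}$ over the pairs with $K_{\max}\le4K_{\mathrm{med}}$. By Lemma~\ref{lem:dyadic} it suffices to show that $\sum_KK^{2r}c_K^2\lesssim\mathcal N_r^2$. Note that $\sum_K\log^2(2K)\,a_K\lesssim\|f\|_{\X^\eps}$.

Let $r=0$. The terms with $K_2/K_3\in[\frac14,4]$ contribute at most $C\|a\|_{\ell^1}\|b\|_{\ell^2}$ to $\|c\|_{\ell^2}$. In all other terms $K_2,K_3\le4K_1$, so they contribute at most $C\|b\|_{\ell^\infty}\sum_K\log^2(2K)\,a_K$.

Let $r>0$. By symmetry we may assume that $K_1\le K_2$, and then $K_3\le4K_2$. These terms contribute at most $\|a\|_{\ell^1}\sum_{K_2\ge K_3/4}(K_3/K_2)^rK_2^rb_{K_2}$ to $K_3^rc_{K_3}$. Young's convolution inequality finishes the proof.
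\end{proof}

\begin{lemma}\label{lem:martingale}
Assume Setting~\ref{set:smooth}, let $p\ge4$ and $r\ge0$, and let $G$ be a predictable process with values in $\HS(H^0,H^0)$. Then
\[
\bigg\|\Big\|\int_{t_-}^\cdot G\,dW\Big\|_{\X^r(I)}\bigg\|_{L^p(\Omega)}^2\lesssim|I|\sum_KK^{2r}\Big\|\sup_{t\in I}\|\Delta_KG_t\|_{\HS}\Big\|_{L^p(\Omega)}^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:martingale}]
Fix $K$, and let $f=\int_{t_-}^\cdot\Delta_KG\,dW$ and $\Gamma=\sup_I\|\Delta_KG\|_{\HS}$. By Minkowski's inequality it suffices to bound $|f|_I^2$ in $L^{p/2}(\Omega)$ by $C|I|\|\Gamma\|_{L^p}^2$. The supremum of $\|f\|$, and with it all scales $\ell>|I|$, is controlled by the Burkholder--Davis--Gundy inequality.

Let $\ell\le|I|$. There are at most $3|I|/\ell$ nonempty $\ell$-cells. Denote their left endpoints by $a_n$ and the oscillations of $f$ over them by $o_n$. Doob's inequality gives $\E[o_n^2|\mathcal F_{a_n}]\lesssim\ell\,\E[\Gamma^2|\mathcal F_{a_n}]$, so
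\[
\sum_n\E[o_n^2|\mathcal F_{a_n}]\lesssim|I|\sup_t\E[\Gamma^2|\mathcal F_t].
\]
The right-hand side does not depend on $\ell$ and has the required bound in $L^{p/2}(\Omega)$. The variables $o_n^2-\E[o_n^2|\mathcal F_{a_n}]$ are martingale differences with $L^{p/2}$ norms at most $C\ell\|\Gamma\|_{L^p}^2$. By Burkholder's inequality their sum has norm at most $C(\ell|I|)^{1/2}\|\Gamma\|_{L^p}^2$. We sum this over the dyadic scales $\ell\le|I|$.
\end{proof}

\subsection{Moment bounds for the solution}

We now divide $[0,T]$ into blocks on which the nonlinearity is a small perturbation. Lemma~\ref{lem:blocks} describes the solution on one block, and Proposition~\ref{prop:regularity} shows that its $\X^s$ norm has moments of all orders.

\begin{setting}\label{set:blocks}
Assume Setting~\ref{set:smooth} and let $\mu_0\ge2$ be a sufficiently large integer, depending only on $s,T,R$. For every integer $\mu\ge\mu_0$ let $\Lambda=\mu^{1-\sigma/2}$, and let $\tau$ be the largest number $2^jh$, $j\in\Z$, which is at most $\mu^{-3-4\eps}$. The $\tau$-cells of $[0,T]$ of positive length are called blocks. Let $E_\mu$ be the event that \eqref{eq:tail} holds and that $\|Z_I\|_{\X^s(I)}\le1$ for every block $I$. Let $\mu_*$ be the least $\mu\ge\mu_0$ for which $E_\mu$ occurs.
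\end{setting}

There are at most $C\mu^{3+4\eps}$ blocks, and
\begin{equation}\label{eq:small}
\tau^{1/2}\mu^{3/2+\eps}\le\mu^{-\eps},\qquad \tau^{1/2}\mu^{3/2-3\eps}\le\mu^{-5\eps},\qquad \tau\Lambda^{3/2}\mu^{3/2}\le\mu^{-5\eps}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Assume Setting~\ref{set:blocks}. Then
\begin{enumerate}[(i)]
\item $\E[\exp(c\mu_*^3)]\lesssim1$, and
\item on $E_\mu$, for every block $I$ and $r\in\{0,\sigma,s\}$,
\begin{gather*}
\|\tq\|_{\X^\eps(I)}\lesssim\mu^{3/2+\eps},\qquad \|\tq\|_{\X^r(I)}\lesssim1+\|q(t_-)\|_r,\\
\|(1-P_\Lambda)\tq\|_{\X^\eps(I)}\lesssim\mu^{3/2-3\eps}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Lemma~\ref{lem:martingale} and (F3) give $\P(\|Z_I\|_{\X^s(I)}>1)\lesssim e^{-c/|I|}$. With Proposition~\ref{prop:tail} and a union bound we get $\P(\mu_*>\mu)\le\P(\Omega\setminus E_\mu)\lesssim e^{-c\mu^3}$. This implies (i) with a smaller $c$.

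On $E_\mu$, interpolation in \eqref{eq:tail} gives $\|q(t_-)\|_\eps\lesssim\mu^{3/2+\eps}$. Let $x(t)=\|\D_I(\tq,\tq)\|_{\X^\eps([t_-,t])}$. This is the $\X^\eps(I)$ norm of the integral stopped at time $t$. By (F1) and \eqref{eq:L1} it is continuous in $t$, and $x(t_-)=0$. Equation \eqref{eq:mild} and Corollary~\ref{cor:bilinear} give $x(t)\lesssim\tau^{1/2}(\mu^{3/2+\eps}+x(t))^2$. In view of \eqref{eq:small}, $x$ cannot reach $\mu^{3/2+\eps}$ if $\mu_0$ is large. This proves the first bound.

The same corollary now yields $\|\tq\|_{\X^r(I)}\le\|q(t_-)\|_r+1+C\mu^{-\eps}\|\tq\|_{\X^r(I)}$. The left-hand side is finite by \eqref{eq:mild} and \eqref{eq:L1}, so the second bound follows. Finally,
\[
\|(1-P_\Lambda)\tq\|_{\X^\eps(I)}\lesssim\Lambda^{\eps-\sigma}\mu^{3/2+\sigma-\sigma^2}\le\mu^{3/2+\eps-\sigma^2/2}=\mu^{3/2-3\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transport}
Assume Setting~\ref{set:blocks}, let $a\in P_\Lambda(H^0)$, let $v\in H^0$ be smooth, and let $r\in\{0,s\}$. Then
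\[
|\langle B_t(a,v),v\rangle_r|\lesssim\Lambda^{3/2}\|a\|\big(\|v\|_r^2+\Lambda^{2r}\|v\|^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The left-hand side is given by the sum \eqref{eq:Fourier} with $k_3|k_3|^{2r}$ in place of the factor $k_3$. Symmetrize in $k_2,k_3$. Since $|k_2+k_3|=|k_1|\le\Lambda$, the mean value theorem gives
\[
\big|k_2|k_2|^{2r}+k_3|k_3|^{2r}\big|\lesssim\Lambda\max\{|k_2|,|k_3|\}^{2r}\lesssim\Lambda\big(|k_2|^r|k_3|^r+\Lambda^{2r}\big).
\]
Now use the Cauchy--Schwarz inequality and $\sum_k|\hat a(k)|\lesssim\Lambda^{1/2}\|a\|$.
\end{proof}

\begin{proposition}\label{prop:regularity}
Assume Setting~\ref{set:blocks}. Then $\|\tq\|_{\X^s}\le\exp(C\mu_*^{3-\eps})$ almost surely. In particular, $\E[\|\tq\|_{\X^s}^p]\lesssim1$ for every $p\in[1,\infty)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:regularity}]
Work on $E_\mu$, fix a block $I$, and put
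\[
a=P_\Lambda\tq,\qquad b=\tq-a,\qquad v=\tq-Z_I,\qquad x=\big(\|q(t_-)\|_s^2+\mu^{4s+6}\big)^{1/2}.
\]
By Lemma~\ref{lem:blocks}, $\|v\|_{\X^s(I)}+\|b\|_{\X^s(I)}\lesssim x$, $\|a\|_{\X^s(I)}\lesssim\mu^{s+3/2}$, and $\sup_I\|v\|\lesssim\mu^{3/2}$. The path $v$ is continuously differentiable, with
\[
\partial_tv=B_t(\tq,\tq)=2B_t(a,v)+B_t(a,2Z_I-a)+B_t(b,b).
\]
We test with $v$ in $H^s$, and we apply Lemma~\ref{lem:transport} to the first term and Corollary~\ref{cor:bilinear} to the other two. With \eqref{eq:small} this gives
\[
\|v(t_+)\|_s^2-\|q(t_-)\|_s^2\lesssim\tau\Lambda^{3/2}\mu^{3/2}x^2+\tau^{1/2}\mu^{2s+3}x+\tau^{1/2}\mu^{3/2-3\eps}x^2\lesssim\mu^{-5\eps}x^2 .
\]
Moreover, $\|Z_I(t_+)\|_s\lesssim1$ implies that $\|q(t_+)\|_s^2-\|v(t_+)\|_s^2\lesssim x\le\mu^{-3}x^2$. Thus $\|q\|_s^2+\mu^{4s+6}$ grows by a factor of at most $1+C\mu^{-5\eps}$ across each block. It is therefore at most $\exp(C\mu^{3-\eps})$ at all endpoints of blocks. Lemma~\ref{lem:blocks} and subadditivity over the blocks give both claims.
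\end{proof}

\section{Error estimates based on an Alekseev--Gr\"obner-type formula}\label{sec:AG}

\begin{setting}\label{set:scheme}
Assume Setting~\ref{set:blocks}, let $N\in\N$ satisfy $N^3\le M$, and let $Q=P_N\tq$. Identify sequences $(y_n)_{0\le n\le M}$ with the paths which equal $y_n$ where $\lfloor t\rfloor=t_n$. For $y\in P_N(H^0)$ let
\[
F_n(y)=y+P_N\int_{t_n}^{t_{n+1}}B_t(y,y)\,dt+S(-t_n)P_N\Phi(W_{t_{n+1}}-W_{t_n}).
\]
Let $\tilde u_0=P_N\xi$ and $\tilde u_{n+1}=F_n(\tilde u_n)$. Let the residual $\rho$ be given by $\rho_0=0$ and $\rho_{n+1}-\rho_n=Q(t_{n+1})-F_n(Q(t_n))$. For a sequence $y$ in $P_N(H^0)$ and $m\le n$ define the derivative process and the propagated residual by
\[
J^y_{m,n}=F_{n-1}'(y_{n-1})\cdots F_m'(y_m),\qquad d^y_n=\sum_{m=0}^{n-1}J^y_{m+1,n}(\rho_{m+1}-\rho_m),
\]
where $J^y_{n,n}$ is the identity on $P_N(H^0)$.
\end{setting}

\subsection{Error representation and residual estimates}

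Lemma~\ref{lem:AG} is the counterpart of the error representation in \cite[Section~2]{HJLP}. Because $F_n$ is quadratic, the derivative has to be evaluated along one sequence only, the midpoint of the two trajectories. Lemma~\ref{lem:residual} bounds the residual.

\begin{lemma}\label{lem:AG}
Assume Setting~\ref{set:scheme}. Then
\begin{enumerate}[(i)]
\item if $\max_n\|\tilde u_n\|\le N$, the scheme \eqref{eq:scheme} satisfies $u_n=S(t_n)\tilde u_n$ for all $n$, and
\item if $y_m=\frac12(Q(t_m)+\tilde u_m)$ for all $m<n$, then $Q(t_n)-\tilde u_n=d^y_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:AG}]
For $k=k_1+k_2$ with $k_1k_2\ne0$ we have
\[
3ik\int_0^he^{-3ikk_1k_2t}\,dt=\frac{e^{-3ikk_1k_2h}-1}{(ik_1)(ik_2)} .
\]
Hence $S(h)\int_0^hB_t(f,f)\,dt=(S(h)\partial^{-1}f)^2-S(h)((\partial^{-1}f)^2)$, as observed in \cite{HS}. Together with $B_{t_n+t}(y,y)=S(-t_n)B_t(S(t_n)y,S(t_n)y)$ this gives (i). For (ii), the difference $d_m=Q(t_m)-\tilde u_m$ satisfies $d_0=0$ and, for $m<n$,
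\[
d_{m+1}=F_m(Q(t_m))-F_m(\tilde u_m)+\rho_{m+1}-\rho_m=F_m'(y_m)d_m+\rho_{m+1}-\rho_m .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:residual}
Assume Setting~\ref{set:scheme} and let $p\ge4$. Then $\big\|\|\rho\|_{\X^0}\big\|_{L^p(\Omega)}\lesssim N^{-s}+h$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
Let $e=Q-\underline Q$ and $A=1+\|\tq\|_{\X^s}$. All moments of $A$ are bounded by Proposition~\ref{prop:regularity}. By \eqref{eq:mild}, $\rho$ agrees at the grid points with $P_N(\rho^1+\rho^2+\rho^3)$, where
\[
\rho^1=\int_0^\cdot\big(S(-t)-S(-\lfloor t\rfloor)\big)P_N\Phi\,dW_t,\quad \rho^2=\D(\tq+Q,\tq-Q),\quad \rho^3=\D(Q+\underline Q,e).
\]
By Lemma~\ref{lem:elementary} it suffices to estimate these paths, or any paths with the same values on the grid.

For $0<|k|\le N$ we have $h|k|^3\lesssim(N^{-s}+h)|k|^s$, because $h\le TN^{-3}$. So Lemma~\ref{lem:martingale} gives the bound for $\rho^1$. Corollary~\ref{cor:bilinear} gives $\|\rho^2\|_{\X^0}\lesssim N^{-s}A^2$.

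Consider $\rho^3$ for $s\le3/2$. In each nonzero dyadic term, $K_3\le4\max\{K_1,K_2\}$ and $K_{\max}K_{\min}^{1/2}\lesssim K_1K_2$. We estimate this term once by \eqref{eq:bi}, and once by \eqref{eq:fixed} and Lemma~\ref{lem:elementary}. The result is
\[
\big|\Delta_{K_3}\D(\Delta_{K_1}(Q+\underline Q),\Delta_{K_2}e)\big|_{[0,T]}\lesssim\min\{1,h^{1/2}K_1K_2\}(K_1K_2)^{-s}A^2\le h^{s/3}(K_1K_2)^{-s/3}A^2,
\]
where we used $\min\{1,x\}\le x^{2s/3}$. Summation gives $\|\rho^3\|_{\X^0}\lesssim h^{s/3}A^2\lesssim N^{-s}A^2$.

Now let $s>3/2$. Recall that $\|B_t(f,g)\|_{r-1}\lesssim\|f\|_r\|g\|_r$ for $r\in[1,s]$. Write $e=e^1+e^2$ with
\[
e^1(t)=P_N\int_{\lfloor t\rfloor}^tB_{t'}(\tq,\tq)\,dt',\qquad e^2(t)=P_N\int_{\lfloor t\rfloor}^tS(-t')\Phi\,dW_{t'} .
\]
Then $\rho^3=\D(e,e)+2\D(\underline Q,e^1)+2\D(\underline Q,e^2)$. Lemma~\ref{lem:elementary} gives $\int_0^T\|e\|_1^2dt\lesssim hA^2$, and
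\[
\|e^1(t)\|_1\le N^{\max\{2-s,0\}}\|e^1(t)\|_{s-1}\lesssim hN^{\max\{2-s,0\}}A^2\lesssim(N^{-s}+h)A^2 .
\]
By \eqref{eq:L1} the first two terms of $\rho^3$ are thus bounded in $\X^0$ by $C(N^{-s}+h)A^3$. By the stochastic Fubini theorem, $\D(\underline Q,e^2)$ agrees on the grid with $\int_0^\cdot G\,dW$, where
\[
G_tf=\int_t^{\lfloor t\rfloor+h}B_{t'}\big(Q(\lfloor t\rfloor),P_NS(-t)\Phi f\big)\,dt' .
\]
This integrand is adapted, and $\|\Delta_KG_t\|_{\HS}\lesssim hK^{1-s}A$. Lemma~\ref{lem:martingale} bounds its contribution by $Ch$.
\end{proof}

\subsection{Bounds for the derivative process}

In this subsection we bound the derivative process along every sequence close to the solution. By Lemma~\ref{lem:blocks} the bound has moments of all orders.

\begin{proposition}\label{prop:derivative}
Assume Setting~\ref{set:scheme}. There is $C_2$ such that, on the event $\{\mu_*^4\le N\}$, every sequence $y$ in $P_N(H^0)$ with $\|y-\underline Q\|_{\X^\eps}\le1$ satisfies
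\[
\max_{m\le n}\|J^y_{m,n}\|_{L(P_N(H^0))}\le\exp(C_2\mu_*^{3-\eps})\qquad\text{and}\qquad\|d^y\|_{\X^0}\le\exp(C_2\mu_*^{3-\eps})\|\rho\|_{\X^0}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
Let $\mu=\mu_*$. For large $\mu_0$ we have $h\le T\mu^{-12}\le\mu^{-3-4\eps}$, so all endpoints of blocks are grid points. Fix a block $I$, and put $a=P_\Lambda\underline Q$ and $b=y-a$. Lemmas~\ref{lem:elementary} and~\ref{lem:blocks} give
\begin{equation}\label{eq:y}
\|y\|_{\X^\eps(I)}\lesssim\mu^{3/2+\eps},\qquad \sup_I\|a\|\le\mu^{3/2},\qquad \|b\|_{\X^\eps(I)}\lesssim\mu^{3/2-3\eps}.
\end{equation}

Let $z$ and $g$ be sequences in $P_N(H^0)$ which satisfy $z_{n+1}=F_n'(y_n)z_n+g_{n+1}-g_n$ on $I$. At the grid points of $I$ we then have $z=z(t_-)+2P_N\D_I(y,z)+g-g(t_-)$. By Corollary~\ref{cor:bilinear}, \eqref{eq:small}, and \eqref{eq:y}, the second term has $\X^0(I)$ norm at most $C\mu^{-\eps}\|z\|_{\X^0(I)}$. Sampling does not increase this norm, so for large $\mu_0$,
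\begin{equation}\label{eq:localz}
\|z\|_{\X^0(I)}\lesssim\|z(t_-)\|+\|g\|_{\X^0(I)} .
\end{equation}
The same holds on every subinterval of $I$ whose endpoints are grid points.

Now take $g=0$. Then
\begin{equation}\label{eq:energy}
\|z_{n+1}\|^2-\|z_n\|^2=4\int_{t_n}^{t_{n+1}}\langle B_t(y,z),z\rangle\,dt+4\Big\|P_N\int_{t_n}^{t_{n+1}}B_t(y,z)\,dt\Big\|^2 .
\end{equation}
We sum over the steps in $I$ and split $y=a+b$. By Lemma~\ref{lem:transport} and Corollary~\ref{cor:bilinear}, the first terms on the right of \eqref{eq:energy} add up to at most
\[
C\big(\tau\Lambda^{3/2}\mu^{3/2}+\tau^{1/2}\mu^{3/2-3\eps}\big)\|z\|_{\X^0(I)}^2\lesssim\mu^{-5\eps}\|z\|_{\X^0(I)}^2 .
\]
For the second terms note that $\|P_NB_t(a,z)\|\le3N\|S(t)a\|_{L^\infty}\|z\|\lesssim N\mu^2\|z\|$ and that $hN^2\mu^4\le hN^3\le T$. Hence they add up to at most
\[
C\tau hN^2\mu^4\|z\|_{\X^0(I)}^2+C|\D_I(b,z)|_I^2\lesssim(\tau+\mu^{-10\eps})\|z\|_{\X^0(I)}^2 .
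\]
With \eqref{eq:localz} we conclude that $\|z(t_+)\|^2\le(1+C\mu^{-5\eps})\|z(t_-)\|^2$. Thus the derivative process has norm at most $1+C\mu^{-5\eps}$ across a whole block, and at most $C$ across a part of one. An interval $[t_m,t_n]$ consists of at most $C\mu^{3+4\eps}$ whole blocks and at most two parts. This proves the first claim.

For the second claim we group the sum defining $d^y$ by blocks. If $t_n$ is an endpoint of a block, then
\[
d^y_n=\sum_{I=[t_i,t_j]\subseteq[0,t_n]}J^y_{j,n}\eta_I,\qquad \eta_I=\sum_{m=i}^{j-1}J^y_{m+1,j}(\rho_{m+1}-\rho_m),
\]
where $I$ runs through the blocks. Estimate \eqref{eq:localz} with $g=\rho$ and $z(t_-)=0$ shows that $\|\eta_I\|\lesssim\|\rho\|_{\X^0}$. So $\|d^y_n\|\le\exp(C\mu^{3-\eps})\|\rho\|_{\X^0}$ at all endpoints of blocks. Finally, we apply \eqref{eq:localz} to $z=d^y$ on each block and sum over the blocks.
\end{proof}

\section{Strong convergence rates for stochastic KdV equations}\label{sec:rates}

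\subsection{Upper error bounds}

We first prove the error estimate for smooth data, with a constant which involves the data only through $R$. Corollary~\ref{cor:main} then removes the smoothness.

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:scheme}, let $p\in[1,\infty)$, and let $(u_n)$ be given by \eqref{eq:scheme}. Then \eqref{eq:main} holds with a constant which depends only on $s,T,R,p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\mathcal E=\exp(C_2\mu_*^{3-\eps})\|\rho\|_{\X^0},\qquad \Omega_0=\{\mu_*^4\le N\}\cap\{N^\eps\mathcal E\le1\}.
\]
Lemmas~\ref{lem:blocks} and~\ref{lem:residual} and H\"older's inequality give $\|\mathcal E\|_{L^k(\Omega)}\lesssim N^{-s}+h$ for every $k\in\N$. Since $N^\eps(N^{-s}+h)\lesssim N^{-\eps}$, Markov's inequality shows that for every $k\in\N$,
\begin{equation}\label{eq:bad}
\P(\Omega\setminus\Omega_0)\le C(k)N^{-k}.
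\end{equation}

Let $d=\underline Q-\tilde u$. We claim that on $\Omega_0$ we have $\|d\|_{\X^0([0,t_n])}\le\mathcal E$ for all $n\le M$. This is clear for $n=0$. Suppose it holds for some $n<M$, and let $y=\underline Q-\frac12d(\min\{\cdot,t_n\})$. As $d$ takes values in $P_N(H^0)$,
\[
\|y-\underline Q\|_{\X^\eps}\le N^\eps\|d\|_{\X^0([0,t_n])}\le1 .
\]
By Lemma~\ref{lem:AG}, $d=d^y$ on $[0,t_{n+1}]$. Proposition~\ref{prop:derivative} therefore gives the claim for $n+1$.

It follows that $\|\tilde u_n\|\le\mu_*^{3/2}+1\le N$ on $\Omega_0$. So $u_n=S(t_n)\tilde u_n$ there, and
\[
\max_n\|q(t_n)-u_n\|\le\mathcal E+N^{-s}\sup_t\|q(t)\|_s\qquad\text{on }\Omega_0 .
\]
By Proposition~\ref{prop:regularity} the right-hand side is at most $C(N^{-s}+h)$ in $L^p(\Omega)$. Outside $\Omega_0$ the truncation $\Pi_N$ ensures that the error is at most $\sup_t\|q(t)\|+N+R$. The Cauchy--Schwarz inequality and \eqref{eq:bad} with $k\ge2p(s+1)$ bound the contribution of this event by $CN^{-s}$.
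\end{proof}

\begin{corollary}\label{cor:main}
Items \eqref{it:ex} and \eqref{it:up} of Theorem~\ref{thm:intro} hold.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $(\xi,\Phi)\in\mathcal K$. For $L\ge N$ the scheme with data $(P_L\xi,P_L\Phi)$ coincides with the scheme with data $(\xi,\Phi)$. For $L,L'\ge N$ and $M\ge N^3$, Theorem~\ref{thm:main} thus gives
\[
\Big\|\max_n\|q^L(t_n)-q^{L'}(t_n)\|\Big\|_{L^p(\Omega)}\lesssim N^{-s}+M^{-1}.
\]
Take $M=2^jN^3$ and let $j\to\infty$. By monotone convergence and continuity of the paths, $(q^L)$ is a Cauchy sequence in $L^p(\Omega;C([0,T],H^0))$. The map $f\mapsto(f^2)'$ is Lipschitz from bounded subsets of $H^0$ to $H^{-2}$, so the limit $q$ satisfies the mild form of \eqref{eq:KdV} in $H^{-2}$. Letting $L\to\infty$ in the estimate of Theorem~\ref{thm:main} for $q^L$ gives \eqref{eq:main}.
\end{proof}

\subsection{Lower error bounds}

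For the lower bound we force a single Fourier mode. This mode either lies outside $P_N(H^0)$ or rotates too fast to be reconstructed from $M$ observations.

\begin{proposition}\label{prop:lower}
Item \eqref{it:low} of Theorem~\ref{thm:intro} holds.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\mathcal G=\sigma(W_{r_1},\dots,W_{r_M})$, let $k_0\in\N$ be a large constant depending only on $s,T,R$, and let
\[
k=\max\big\{k_0,\min\{N+1,\lceil(4M/T)^{1/3}\rceil\}\big\}.
\]
Then $N^{-s}+M^{-s/3}\lesssim k^{-s}$. Fix a unit vector $e\in H^0$, let $w_t$ be the real Brownian motion $\langle W_t,e\rangle$, and choose $\xi=0$ and $\Phi f=Rk^{-s}\langle f,e\rangle\sqrt2\cos(k\,\cdot)$. This pair satisfies Setting~\ref{set:smooth}. The $k$-th Fourier coefficients of $Z(T)$ and $S(-T)Y$ can be written as $2^{-1/2}Rk^{-s}\zeta$ and $2^{-1/2}Rk^{-s}\eta$, where $\zeta=\int_0^Te^{-ik^3t}\,dw_t$ and $\eta$ is $\mathcal G$-measurable. We claim that
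\begin{equation}\label{eq:anti}
\P\big(|\zeta-\eta|\ge\sqrt T/4\big)\ge\tfrac12 .
\end{equation}

Suppose first that $k^3\ge4M/T$. Let $J$ run through the at most $M$ intervals between consecutive points of $\{0,r_1,\dots,r_M\}$. Since $|\int_Je^{-ik^3t}dt|\le\min\{|J|,2k^{-3}\}$,
\[
\E\big[|\E[\zeta|\mathcal G]|^2\big]=\sum_J|J|^{-1}\Big|\int_Je^{-ik^3t}dt\Big|^2\le2Mk^{-3}\le T/2 .
\]
As $\E[|\zeta|^2]=T$, the real or the imaginary part of $\zeta-\E[\zeta|\mathcal G]$ is a Gaussian variable with variance at least $T/4$. It is independent of $\mathcal G$ and its density is at most $(\pi T/2)^{-1/2}$. This gives \eqref{eq:anti}. If $k^3<4M/T$, then $k>N$ and $\eta=0$, and the same argument applies to $\zeta$ itself.

By Lemma~\ref{lem:martingale} and Markov's inequality, $\|Z\|_{\X^\eps}\le Ck^{\eps-s}$ with probability at least $3/4$. On this event the continuous function $x(t)=\|\D(\tq,\tq)\|_{\X^\eps([0,t])}$ satisfies $x(0)=0$ and $x(t)\lesssim(k^{\eps-s}+x(t))^2$, by Corollary~\ref{cor:bilinear}. For large $k_0$ it follows that $\|\tq(T)-Z(T)\|\le x(T)\lesssim k^{2\eps-2s}$. Together with \eqref{eq:anti} this shows that, with probability at least $1/4$,
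\[
\|q(T)-Y\|\ge\|Z(T)-S(-T)Y\|-\|\tq(T)-Z(T)\|\ge\tfrac18R\sqrt T\,k^{-s}-Ck^{2\eps-2s}.
\]
Since $2\eps<s$, the right-hand side is at least $ck^{-s}$ if $k_0$ is large.
\end{proof}

\end{document}
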